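\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theonn}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Isc}{\mathscr{I}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Kr}{\mathrm{K}}
\newcommand{\Fr}{\mathrm{F}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
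\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{On multiple curves and the Chern classes of vector bundles\\ on smooth real affine threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lerbet recently determined which pairs of cycles on a smooth real affine threefold are the Chern classes of a rank $2$ vector bundle, settling a question of Kucharz. We give a short classical proof of this theorem, in which the bundle comes from the Serre construction applied to a triple curve and a double curve. Neither motivic homotopy theory nor the splitting theorem of Bhatwadekar--Das--Mandal is needed. With the same tools we recover Lerbet's two theorems on the uniqueness of a bundle of top rank with given Chern classes. In particular, we exhibit on the product of three circles a bundle which has trivial Chern classes and is not stably trivial.
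\end{abstract}

\section{Introduction}

\paragraph*{Vector bundles with prescribed Chern classes.} Let $X$ be a smooth affine variety over a field and let $\mathscr{V}_r(X)$ be the set of isomorphism classes of rank $r$ vector bundles on $X$. Chern classes define a map
\[\varphi_r(X):\mathscr{V}_r(X)\to\CH^1(X)\times\cdots\times\CH^r(X).\]
For a threefold over $\Cb$, both $\varphi_2(X)$ and $\varphi_3(X)$ are bijective, by work of Mohan Kumar--Murthy \cite{MKM} and Asok--Fasel \cite{AF}. Over $\Rb$, the real locus imposes a constraint. Write $w_i\in\Hr^i(X(\Rb),\Zb/2)$ for the mod $2$ cycle class of $c_i\in\CH^i(X)$, and $\Sq$ for the first Steenrod square. Kucharz \cite{Kuc} proved that on a smooth real affine threefold the image of $\varphi_3(X)$ is cut out by the equation $w_3=\Sq(w_2)+w_1w_2$. He left two questions open, which we label as in \cite{Ler}.
\begin{itemize}
\item[(A)] Do the Chern classes of a rank $3$ bundle determine it?
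\item[(B)] Does every pair $(c_1,c_2)$ with $\Sq(w_2)+w_1w_2=0$ come from a rank $2$ bundle?
\end{itemize}
Lerbet answered both in \cite{Ler}. The main purpose of this note is to give a simpler proof of the first main result of that paper, which is the answer to (B).

\begin{theonn}[Lerbet; Theorem \ref{theo:B} below]
On a smooth real affine threefold $X$, a pair $(c_1,c_2)\in\CH^1(X)\times\CH^2(X)$ consists of the Chern classes of a rank $2$ vector bundle if and only if $\Sq(w_2)+w_1w_2=0$ in $\Hr^3(X(\Rb),\Zb/2)$.
\end{theonn}

We know of two earlier proofs. The first \cite[Theorem 3.10]{Ler} uses the representability of vector bundles in motivic homotopy theory, a Moore--Postnikov tower for $\mathrm{BGL}_2$, the Milnor conjecture, and a comparison of $\mathbf{I}^3$-cohomology with singular cohomology. The second \cite[Remark 4.3]{Ler} follows an argument of Fasel. It constructs a rank $3$ bundle with Chern classes $(c_1,c_2,0)$, using Steenrod operations on Chow groups and the computation of $\CH^3(X)/2$ in \cite{CTS}. It then appeals to the splitting theorem of Bhatwadekar--Das--Mandal \cite[Theorem 4.30]{BDM}, which rests on their structure theory for Euler class groups of real varieties.

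Our proof uses none of these results. Like the second, it begins with a rank $3$ bundle having the right $c_1$ and $c_2$. But we do not split this bundle, and its third Chern class plays no role. We only need a section without \emph{real} zeros, which Weierstrass approximation provides. Such a section gives a smooth curve $C$ of class $c_2$ whose normal bundle has determinant $c_1|_C$ up to a square. Tripling $C$ absorbs the square, while doubling a curve absorbs any line bundle at all. Hence the identity
\[c_2=3c_2+2(-c_2)\]
represents $c_2$ by a curve to which the Serre construction applies. The doubling is due to Ferrand \cite{Fer}, and the multiple structures we use are the primitive ones of B\u{a}nic\u{a}--Forster \cite{BF}; see also \cite{Bor}. Using them as input for the Serre construction is a classical idea; compare \cite{BP} for complex projective threefolds.

The Serre construction also gives a quick negative answer to (A).

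\begin{theonn}[Proposition \ref{prop:A}]
The product of three copies of the real circle $x^2+y^2=1$ carries a rank $2$ vector bundle which has trivial Chern classes and is not stably trivial.
\end{theonn}

The first such bundle on a smooth real affine threefold is that of \cite[Proposition 4.5]{Ler}. It was constructed in \cite{AFL} using the Noether--Lefschetz theorem and Hermitian $\Kr$-theory. Ours is attached to an explicit rational curve and is detected by the parity of an Euler characteristic, an invariant of the kind studied in \cite{ELW}.

Finally, the approximation argument leads to Lerbet's positive result on (A).

\begin{theonn}[Lerbet; Theorem \ref{theo:C} below]
For a smooth real affine variety $X$ of dimension $d\leqslant3$ such that no connected component of $X(\Rb)$ is compact, the map $\varphi_d(X)$ is injective.
\end{theonn}

Here we keep the $\Kr$-theoretic half of the proof of \cite[Theorem 4.7]{Ler}, including its use of a theorem of Colliot-Th\'el\`ene--Scheiderer on torsion zero-cycles. The other half is a cancellation theorem of Banerjee--Fasel--Lerbet \cite{BFL}, obtained there by motivic obstruction theory (for free modules, see also \cite{DTZ}). We deduce it directly from Suslin's factorial theorem.

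\paragraph*{Contents.} Section \ref{sec:prelim} states the standard facts that we use. Section \ref{sec:rank2} contains the proof of the main theorem. Section \ref{sec:rank3}, on which that proof does not depend, treats the two results on Question (A).

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a smooth affine variety over $\Rb$, which we may and do assume connected. Curves in $X$ are closed, and may be disconnected or empty. We write $w_i(G)$ for the Stiefel--Whitney classes of the topological bundle that an algebraic bundle $G$ induces on the real locus.

\paragraph*{Characteristic classes.} The mod $2$ cycle class of $c_i(G)$ is $w_i(G)$; see \cite{BH} and \cite[Th\'eor\`eme 4]{Kah}. Wu's formula reads
\begin{equation}\label{eq:wu}
w_3(G)=\Sq(w_2(G))+w_1(G)w_2(G).
\end{equation}
If $Z\subseteq X$ is an integral closed subscheme of codimension $p\geqslant1$, then by \cite[\S15.3]{Ful}
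\begin{equation}\label{eq:rr}
c_i(\Osc_Z)=0\quad(0<i<p),\qquad c_p(\Osc_Z)=(-1)^{p-1}(p-1)!\,[Z].
\end{equation}
Serre's splitting theorem \cite{Ser1} says that a bundle of rank $>\dim X$ has a direct summand $\Osc_X$.

\paragraph*{The Serre construction \cite{Ser2}.} Let $L$ be a line bundle on $X$ and let $Z\subseteq X$ be a local complete intersection of codimension $2$, with normal bundle $N_Z$. If $\det N_Z$ and $L$ are isomorphic on $Z_{\mathrm{red}}$, there is an exact sequence
\begin{equation}\label{eq:serre}
0\to\Osc_X\to E\to\Isc_Z\otimes L\to0
\end{equation}
in which $E$ is a rank $2$ bundle with $\det E\simeq L$ and $c_2(E)=[Z]$. Indeed, as $Z$ is affine, a trivialisation of $\det N_Z\otimes L^{-1}$ lifts from $Z_{\mathrm{red}}$ to $Z$. It gives a generator of $\Ext^1(\Isc_Z\otimes L,\Osc_X)\simeq\Hr^0(Z,\det N_Z\otimes L^{-1})$, and the corresponding extension is locally free.

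\paragraph*{Bertini's theorem.} Let $V$ be a finite-dimensional space of sections generating a bundle $G$ on $X$, and let $\Sigma$ be a smooth locally closed subvariety of the total space of $G$. The evaluation map $X\times V\to G$ is smooth, so by generic smoothness a general $s\in V$ is transverse to $\Sigma$. Here \emph{general} means lying in a suitable nonempty Zariski open set. General elements are therefore dense in $V$ for the Euclidean topology.

\paragraph*{Compactifications.} By a \emph{compactification} of $X$ we mean a smooth projective variety $Y\subseteq\Pb^N_\Rb$ containing $X$ as a dense open subset, together with a trivialisation of $\Osc_Y(1)$ on $X$. Any bundle on $X$, along with finitely many given subbundles, extends to some compactification. To see this, start from the projective closure of $X$ in an affine embedding, and resolve its singularities and the indeterminacy of the classifying maps to Grassmannians by blow-ups with centres outside $X$ \cite{Hir}. Each such blow-up $\pi$, with exceptional divisor $D$, preserves the existence of a very ample line bundle trivial on $X$: take $\pi^*\Osc(k)\otimes\Osc(-D)$ with $k\gg0$.

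\paragraph*{Approximation.} Let $G$ be a bundle on a compactification $Y$. Set $Q=x_0^2+\cdots+x_N^2$ and $V_n=\Hr^0(Y,G(2n))$. An element $s\in V_n$ defines a smooth section $\hat s=s/Q^n$ of $G$ on the compact manifold $Y(\Rb)$. It also restricts to an algebraic section of $G$ on $X$, which is a positive multiple of $\hat s$ at each point of $X(\Rb)$. For large $n$, these restrictions generate $G|_X$.

The spaces $Q^{-n}V_n$ increase with $n$, and their union is the module of sections of $G$ on the affine variety $Y\setminus\{Q=0\}$, which contains $Y(\Rb)$. Every smooth section on $Y(\Rb)$ is a combination of generators of this module with smooth coefficients. By the Weierstrass theorem, it is therefore a $C^1$ limit of sections of the form $\hat s$. Uniform approximation will suffice in Section \ref{sec:rank2}.

\section{Rank 2 vector bundles}\label{sec:rank2}

In this section $X$ has dimension $3$.

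\subsection{Sections without real zeros}

\begin{lem}\label{lem:section}
Let $G$ be a rank $3$ bundle on $X$ with $w_3(G)=0$. Then $G$ is generated by a finite-dimensional space of sections $V$ in which a nonempty Euclidean open set consists of sections without real zeros.
\end{lem}

\begin{proof}
Extend $G$ to a compactification $Y$. We first arrange that $w_3(G)=0$ on all of $Y(\Rb)$. Suppose that $w_3(G)\neq0$ on a component $W$ of $Y(\Rb)$. Then $W$ contains a point outside $X$. Let $\pi$ be the blow-up of this point, let $D$ be the exceptional divisor, and set $\delta=w_1(\Osc(D))$. The bundle $G'=\pi^*G\otimes\Osc(D)$ agrees with $G$ on $X$, and
\[w_3(G')=\pi^*w_3(G)+\delta\,\bigl(\pi^*w_2(G)+\delta\,\pi^*w_1(G)+\delta^2\bigr).\]
Evaluate this on the connected manifold $\pi^{-1}(W)$. The first term gives $1$. The second gives the value of the bracket on $D(\Rb)=\Pb^2(\Rb)$, which is also $1$ because $\pi$ is constant on $D$ and $\Osc(D)|_D=\Osc(-1)$. So $w_3(G')$ vanishes on $\pi^{-1}(W)$, and nothing has changed on the other components. After finitely many such steps, $w_3(G)=0$ on $Y(\Rb)$.

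On a component $W$ of $Y(\Rb)$, the only obstruction to a nowhere vanishing continuous section of $G$ is the twisted Euler class in $\Hr^3(W,\Zb(\det G))$. This class is killed by $2$ since the rank is odd, and its reduction mod $2$ is $w_3(G)=0$. The group is either $\Zb$ or $\Zb/2$, and in the latter case reduction mod $2$ is an isomorphism. So the obstruction vanishes in both cases.

By approximation, for large $n$ some element of $V=V_n$ has no zero on $Y(\Rb)$. This is an open condition because $Y(\Rb)$ is compact.
\end{proof}

\subsection{Curves and their multiple structures}

\begin{lem}\label{lem:curve}
Let $L\in\Pic(X)$ and $c\in\CH^2(X)$, and let $w_1,w_2$ be the mod $2$ cycle classes of $c_1(L)$ and $c$.
\begin{itemize}
\item[\rm(i)] The class $c$ is represented by a smooth curve $C$, disjoint from any smooth curve given in advance.
\item[\rm(ii)] If $\Sq(w_2)+w_1w_2=0$, one can choose $C$ so that $\det N_C\otimes L^{-1}$ is a square in $\Pic(C)$.
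\end{itemize}
\end{lem}

\begin{proof}
(i) Write $c=\sum n_j[Z_j]$ with each $Z_j$ integral. By \eqref{eq:rr}, the first two Chern classes of $[L]-\sum n_j[\Osc_{Z_j}]\in\Kr_0(X)$ are $c_1(L)$ and $c$. Since $X$ is affine, this element is the class of a vector bundle up to a multiple of $[\Osc_X]$. Serre's splitting theorem then gives a rank $3$ bundle $G$ with $\det G\simeq L$ and $c_2(G)=c$.

Choose a finite-dimensional space $V$ of sections generating $G$ and a general pair $(s,t)\in V^2$. In the total space of $\mathscr{H}om(\Osc_X^2,G)$, the zero section has codimension $6$. The maps of rank $1$ form a smooth subvariety of codimension $2$, with normal space $\Hom(\Ker\phi,\Coker\phi)$ at $\phi$, and those lying over the given curve have codimension $4$. By Bertini's theorem, $(s,t):\Osc_X^2\to G$ is nowhere zero and has rank $1$ exactly along a smooth curve $C$ missing the given one. The class of this degeneracy locus is $c_2(G)=c$ \cite[\S14.4]{Ful}.

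(ii) On $C$, the image of $(s,t)$ is a line subbundle $M\subseteq G|_C$, and the kernel is isomorphic to $M^{-1}$. Hence
\[N_C\simeq M\otimes(G|_C/M),\qquad\det N_C\simeq M\otimes L|_C.\]
We must show that $M$ can be made a square. By \eqref{eq:wu} we have $w_3(G)=0$. Taking $V$ as in Lemma \ref{lem:section}, we can choose the general pair so that $s$ has finitely many zeros and none of them is real. As $s|_C$ is a section of $M$, the class of $M$ is a sum of closed points with residue field $\Cb$. It thus lies in the image of the norm map $\Pic(C_\Cb)\to\Pic(C)$. The curve $C_\Cb$ is smooth and affine, so $\Pic(C_\Cb)$ is a quotient of a product of Jacobians and is divisible. Therefore $M$ is a square.
\end{proof}

The next lemma is the construction of \cite{Fer,BF}, which meets no obstruction on an affine variety.

\begin{lem}\label{lem:multiple}
Let $C\subseteq X$ be a smooth curve, let $A\in\Pic(C)$ and let $m\geqslant2$. There is a local complete intersection curve $Z\subseteq X$ with $Z_{\mathrm{red}}=C$ such that
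\[[Z]=m[C],\qquad\det N_Z|_C\simeq\det N_C\otimes A^{m-1}.\]
\end{lem}

\begin{proof}
Let $I\subseteq R=\Osc(X)$ be the ideal of $C$. Bundles on a smooth affine curve are classified by rank and determinant, so $I/I^2=A^{-1}\oplus B$ for some line bundle $B$. Lift $B$ to an invertible $R/I^m$-module $\widetilde B$. By projectivity, the map $\widetilde B\to B\subseteq I/I^2$ lifts to $\beta:\widetilde B\to I/I^{m+1}$. Let $Z$ be defined by the ideal $J$ generated by $I^m$ and the preimage of $\beta(\widetilde B)$.

Near a point of $C$, choose $x,y\in I$ lifting generators of $A^{-1}$ and of $\beta(\widetilde B)$. Then $I=(x,y)$ and $J=(x^m,y)$ there, so $Z$ is a local complete intersection of multiplicity $m$. Since $I^{m+1}\subseteq IJ$, the multiplication map $A^{-m}\to I^m/I^{m+1}$ and the map $\beta$ induce a homomorphism
\[A^{-m}\oplus B\to J/IJ=N_Z^\vee|_C.\]
Locally it sends a basis to the basis $(x^m,y)$, so it is an isomorphism. Now take determinants.
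\end{proof}

\subsection{Question (B)}

\begin{theo}\label{theo:B}
Let $X$ be a smooth real affine threefold. Let $c_1\in\CH^1(X)$ and $c_2\in\CH^2(X)$ have mod $2$ cycle classes $w_1$ and $w_2$. Then $(c_1,c_2)$ is in the image of $\varphi_2(X)$ if and only if $\Sq(w_2)+w_1w_2=0$.
\end{theo}

\begin{proof}
The condition is necessary by \eqref{eq:wu}, since $w_3$ vanishes on a rank $2$ bundle.

Assume that it holds, and let $L$ be the line bundle of class $c_1$. By Lemma \ref{lem:curve}\,(ii), there are a smooth curve $C$ of class $c_2$ and a line bundle $A$ on $C$ with $\det N_C\otimes A^2\simeq L|_C$. By Lemma \ref{lem:curve}\,(i), there is a smooth curve $C'$ of class $-c_2$ disjoint from $C$. Set $A'=L|_{C'}\otimes(\det N_{C'})^{-1}$.

Apply Lemma \ref{lem:multiple} to $(C,A)$ with $m=3$ and to $(C',A')$ with $m=2$, and let $Z$ be the disjoint union of the two resulting curves. Then $\det N_Z$ and $L$ are isomorphic on $Z_{\mathrm{red}}=C\sqcup C'$. The Serre construction gives a rank $2$ bundle $E$ with $c_1(E)=c_1$ and $c_2(E)=3[C]+2[C']=c_2$.
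\end{proof}

\section{Rank 3 vector bundles}\label{sec:rank3}

\subsection{Question (A)}

Let $\xi\in\Pb^1_\Rb$ be the closed point $t^2+1=0$. Stereographic projection identifies $\Pb^1_\Rb\setminus\{\xi\}$ with the affine circle $x^2+y^2=1$. Set $U=(\Pb^1_\Rb\setminus\{\xi\})^3$ and $Y=(\Pb^1_\Rb)^3$.

\begin{prop}\label{prop:A}
There is a rank $2$ bundle $E$ on $U$ with $c_1(E)=0$ and $c_2(E)=0$ which is not stably trivial. In particular, $E\oplus\Osc_U$ and $\Osc_U^3$ are nonisomorphic bundles with the same Chern classes.
\end{prop}

\begin{proof}
Consider the morphism
\[\Pb^1_\Rb\to Y,\qquad t\mapsto\bigl(t^2,\ (t+1)^2,\ t+t^{-1}\bigr).\]
Its first two coordinates embed $\mathbb{A}^1$ in $\mathbb{A}^2$ and send $\infty$ to $(\infty,\infty)$, and the third is unramified at $\infty$. So it is a closed immersion. Let $\Gamma$ be its image and let $C=\Gamma\cap U$.

Each coordinate has degree $2$. Thus $[\Gamma]=2\ell_1+2\ell_2+2\ell_3$, where the $\ell_i$ are the classes of the three coordinate lines. The class $2\ell_1=[\Pb^1\times\{\xi\}\times\{0\}]$ vanishes on $U$, and likewise for the others, so $[C]=0$ in $\CH^2(U)$. Moreover, $\det N_\Gamma$ has even degree $12-2=10$. It is trivial on $C$, because $C$ omits a point of degree $2$ of $\Gamma\simeq\Pb^1_\Rb$. The Serre construction \eqref{eq:serre} with $L=\Osc_U$ now gives a rank $2$ bundle $E$ with trivial Chern classes and
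\[[E]=2[\Osc_U]-[\Osc_C]\in\Kr_0(U).\]

It remains to see that $[\Osc_C]\neq0$. By the localisation sequence, $\Kr_0(U)$ is the quotient of $\Kr_0(Y)$ by the classes $[\Osc_T]$ of the integral closed subschemes $T\subseteq Y\setminus U$. One of the three projections maps such a $T$ to $\xi=\Spec\Cb$. The cohomology groups of $\Osc_T$ are thus complex vector spaces, and the Euler characteristic $\chi(\Osc_T)$, computed over $\Rb$, is even. Hence $\chi$ induces a homomorphism $\Kr_0(U)\to\Zb/2$. It sends $[\Osc_C]$ to $\chi(\Osc_\Gamma)=1$.
\end{proof}

\begin{rema}
Like the bundle of \cite[Theorem 3.2.1]{AFL}, the bundle $E$ is topologically trivial on the real locus. Indeed, it is orientable of rank $2$ and its Euler class is dual to the circle $\Gamma(\Rb)$. This circle is null-homotopic in the torus $U(\Rb)$, since none of its three coordinates is surjective onto $\Pb^1(\Rb)$.
\end{rema}

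\subsection{Real loci without compact components}

Let $d=\dim X$ and let $G$ be a bundle of rank $d+1$ on $X$. Call two nowhere vanishing algebraic sections of $G$ \emph{adjacent} if they are proportional at only finitely many closed points, and their ratio is positive at those of these points which are real.

The next lemma is Suslin's cancellation argument \cite{Sus1}, adapted to allow real points; for related adaptations see \cite{OP,Bha}. It uses the factorial theorem \cite{Sus2}: over any commutative ring, if $(b_0,\ldots,b_d)$ is unimodular, then $(b_0^{d!},b_1,\ldots,b_d)$ is the first column of an invertible matrix.

\begin{lem}\label{lem:adjacent}
If $u$ and $v$ are adjacent, some automorphism of $G$ takes $u$ to $v$.
\end{lem}

\begin{proof}
Set $R=\Osc(X)$ and $n=d!$. Write $G=R\oplus P$ with $u=(1,0)$ and $v=(a,p)$, and let $I=\{\lambda(p):\lambda\in P^\vee\}$. The $\Rb$-algebra $R/I$ is finite, and $a$ is a unit in it which is positive at its real points. By Hensel's lemma, $a\equiv b^n \pmod I$ for some $b\in R$. Since $P$ is free near the finite set $\Spec R/I$, there are a nonzero $f\in R$ invertible modulo $I$ and a free submodule $F\subseteq P$ with $fP\subseteq F$. By the Chinese remainder theorem, we may assume that $b\equiv1\pmod{f^2}$.

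An automorphism of the form $(x,y)\mapsto(x+\lambda(y),y)$ takes $v$ to $(b^n,p)$. The automorphism $(x,y)\mapsto(x,y-xp)$ takes this to $v'=(b^n,(1-b^n)p)$. The second entry of $v'$ lies in $f^2P\subseteq fF$. In a basis of $F$ we thus have $v'=(b^n,b_1,\ldots,b_d)$ with $b_i\in fR$. The vector $(b,b_1,\ldots,b_d)$ is unimodular because $v'$ vanishes nowhere.

This vector and $(1,0,\ldots,0)$ agree modulo $f$, so together they define a vector over $R\times_{R/f}R$. It is unimodular, as the spectrum of this ring is the union of two copies of $\Spec R$. The factorial theorem gives $g,h\in\mathrm{GL}_{d+1}(R)$, congruent modulo $f$, with $gu=v'$ and $hu=u$. The matrix $gh^{-1}$ acts on $G_f=(R\oplus F)_f$ and takes $u$ to $v'$. It and its inverse are congruent to $1$ modulo $f$, and $fG\subseteq R\oplus F$, so both preserve $G$.
\end{proof}

\begin{prop}\label{prop:cancel}
Suppose that $d\geqslant2$ and that $X(\Rb)$ has no compact component. Then any two nowhere vanishing sections $u,v$ of $G$ differ by an automorphism of $G$.
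\end{prop}

\begin{proof}
By Lemma \ref{lem:adjacent}, it suffices to join $u$ to $v$ by a chain of adjacent sections. Extend $G$ and the line subbundles spanned by $u$ and $v$ to a compactification $Y$. After twisting by the inverse of the second line bundle, $v$ extends to a nowhere vanishing section of $G$ on $Y$. Let $\Lambda\subseteq G$ be the line subbundle extending $\Osc_Xu$. By hypothesis, each component of $Y(\Rb)$ has a point outside $X$. Blowing up these points, we may assume that it has infinitely many.

On $Y(\Rb)$, perturb $v$ to a nowhere vanishing smooth section whose image in $G/\Lambda$ is transverse to the zero section. This image has finitely many zeros. As $d\geqslant2$, an isotopy of $Y(\Rb)$ moves them to a set $S$ disjoint from $X(\Rb)$. Lift the isotopy to $G$ by means of a connection preserving $\Lambda$. We obtain a smooth section $\sigma$, homotopic to $v$ through nowhere vanishing sections, whose image in $G/\Lambda$ vanishes transversally and exactly on $S$.

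Let $V'_n\subseteq V_n$ consist of the $s$ such that $\hat s$ takes values in $\Lambda$ on $S$. A dense subspace of a normed space meets every closed subspace of finite codimension densely, so $\sigma$ is a $C^1$ limit of sections $\hat s$ with $s\in\bigcup_nV'_n$. For large $n$, the space $V'_n\supseteq\Hr^0(Y,\Isc_S\otimes G(2n))$ generates $G|_X$. Choose a general $s\in V'_n$ with $\hat s$ sufficiently $C^1$-close to $\sigma$. By Bertini's theorem, $s$ vanishes nowhere on $X$ and is proportional to $u$ at finitely many points. None of them is real: by transversality, the image of $\hat s$ in $G/\Lambda$ still vanishes only on $S$. So $s$ is adjacent to $u$.

The section $\hat s$ is homotopic to $v$ through nowhere vanishing sections on $Y(\Rb)$. Fix a metric on $G$. By compactness, there are continuous sections $\sigma_0=v,\sigma_1,\ldots,\sigma_k=\hat s$, with $k\geqslant2$, such that $\langle\sigma_{i-1},\sigma_i\rangle>0$ everywhere. Set $s_0=v$ and $s_k=s$. For $i=1,\ldots,k-1$ in turn, replace $\sigma_i$ by a close approximation $\hat s_i$, with $s_i$ general in $V_n$ and $n$ large. The inequalities persist. By Bertini's theorem, each $s_i$ vanishes nowhere on $X$, and consecutive ones are proportional at only finitely many points of $X$. Thus $v=s_0,s_1,\ldots,s_k,u$ is the required chain.
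\end{proof}

We need one more published result, which is used in the same way in \cite{Ler}. If $X$ is a smooth real affine threefold and $X(\Rb)$ has no compact component, then $\CH^3(X)$ is torsion free \cite[Theorem 1.6\,(a)]{CTS}.

\begin{theo}\label{theo:C}
If $d\leqslant3$ and $X(\Rb)$ has no compact component, two rank $d$ bundles $E,E'$ on $X$ with the same Chern classes are isomorphic.
\end{theo}

\begin{proof}
This is clear for $d\leqslant1$, so let $d\in\{2,3\}$. Let $\Fr^\bullet$ be the filtration of $\Kr_0(X)$ by codimension of support. The class $\alpha=[E]-[E']$ lies in $\Fr^1$ and has total Chern class $1$. Suppose that $\alpha\in\Fr^p$ with $1\leqslant p\leqslant d$. The map $\CH^p(X)\to\Fr^p/\Fr^{p+1}$, $[Z]\mapsto[\Osc_Z]$, is surjective \cite[Example 15.1.5]{Ful}. Let $z$ be a preimage of $\alpha$. By \eqref{eq:rr}, we have $(p-1)!\,z=\pm c_p(\alpha)=0$. Hence $z=0$, using the result just quoted when $p=3$, and so $\alpha\in\Fr^{p+1}$. It follows that $\alpha=0$.

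Thus $E$ and $E'$ are stably isomorphic. By Bass's cancellation theorem \cite{Bas}, stably isomorphic bundles of rank $>d$ are isomorphic, so $E\oplus\Osc_X\simeq E'\oplus\Osc_X$. Then $E$ and $E'$ are the quotients of one bundle of rank $d+1$ by two nowhere vanishing sections, and Proposition \ref{prop:cancel} gives $E\simeq E'$.
\end{proof}

\end{document}
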